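# Zero-sum cycles: the exact bound for complete digraphs, and minimum degree k + O(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every complete digraph on $k+1$ vertices, with arcs labelled by a group of order $k$, contains a zero-sum directed cycle. This determines the Alon–Krivelevich function: $f(k)=k$ for every $k\ge2$. We deduce it from a stronger theorem on the number of distinct path values. We also show that minimum degree $k+O(1)$ forces a cycle of weight divisible by $k$ in a vertex- and edge-weighted undirected graph. This improves Diwan's bound $2k-1$ and proves his conjecture up to an additive constant. For prime $k$, minimum degree $k+2$ suffices.

## 1. Introduction

All graphs and groups are finite. A *labelling* of a graph by a group $\Gamma$ assigns elements $\gamma(u,v)$ and $\gamma(v,u)$ to the two arcs of each edge $uv$. The *value* of a directed path or cycle is the ordered product of its labels. Directed cycles may have length two. A cycle is *zero* if its value is the identity.

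### Complete digraphs

Let $f(\Gamma)$ be the largest order of a $\Gamma$-labelled complete digraph with no zero directed cycle, and put $f(k)=f(\mathbb Z_k)$. Labelling increasing arcs by $1$ and decreasing arcs by $0$ shows that $f(k)\ge k$ [MS]. The known upper bounds in terms of the group order are as follows.

- Alon and Krivelevich [AK] proved $f(k)=O(k\log k)$, and Mészáros and Steiner [MS] proved $f(k)<8k$.
- The bound $f(\Gamma)\le2|\Gamma|-2$ for nontrivial groups is due to [A+, BBK]. It was improved to $2|\Gamma|-4$ for $|\Gamma|\ge4$ in [J+].
- Diwan [D] proved $f(k)<k+2\Omega(k)$, where $\Omega$ counts prime factors with multiplicity.
- Campbell, Gollin, Hendrey and Steiner [CGHS] proved $f(\Gamma)\le|\Gamma|$ for groups of odd order.

The authors of [CGHS] announced the even-order case for a sequel, noting that it requires a long technical analysis. To my knowledge that proof has not appeared; it is still described as forthcoming in [S]. We give a short proof of a stronger statement for all groups.

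**Theorem 1.** Let a complete digraph on $n\ge2$ vertices be labelled by a group $\Gamma$, with no zero directed cycle. For every vertex $r$ there is a vertex $u\ne r$ such that the $r$–$u$ paths take at least $n-1$ distinct values. Consequently $f(\Gamma)\le|\Gamma|$, and $f(k)=k$ for every $k\ge2$.

The consequence follows because no $r$–$u$ path has value $\gamma(u,r)^{-1}$.

### Graphs of large minimum degree

A *weighted graph* is an undirected graph with weights from an abelian group on its vertices and edges. Its cycles have length at least three, and a cycle is zero if its vertex and edge weights sum to $0$. The best previous bound is Diwan's.

**Theorem D** ([D, Theorem 2]). A graph weighted by a nontrivial abelian group $\Gamma$, with minimum degree at least $2|\Gamma|-1$, has a zero cycle.

Diwan showed that minimum degree $k$ is not enough for $\mathbb Z_k$, and conjectured that $k+1$ is.

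**Theorem 2.** Let $\Gamma$ be an abelian group of order $k\ge2$ with at most one element of order two; for example, a cyclic group or an abelian group of odd order. Every $\Gamma$-weighted graph of minimum degree at least $k+2500$ has a zero cycle.

**Theorem 3.** Let $p$ be prime.

(a) Every $\mathbb Z_p$-labelled graph of minimum degree at least $p+1$ has a zero directed cycle.

(b) Every $\mathbb Z_p$-weighted graph of minimum degree at least $p+2$ has a zero cycle.

Both bounds in Theorem 3 are within one of optimal. The constant in Theorem 2 is not optimised, and we do not obtain the conjectured value $k+1$.

Besides Theorem D we use Menger's theorem, including its augmenting form [Di, §3.3]: a non-maximum family of disjoint $A$–$B$ paths can be replaced by a larger family whose set of ends contains all the old ends. The idea that a cycle of equalities between sets of path values produces a nontrivial stabiliser comes from [CGHS, Lemma 2.1].

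## 2. Complete digraphs

Write $\partial(X)$ for the number of edges with exactly one end in a vertex set $X$. The first lemma is the standard atom argument for transitive graphs, in the style of Mader and Watkins.

**Lemma 4.** In an edge-transitive loopless multigraph of minimum degree at least $3$, no set $X$ has $\partial(X)\in\{1,2\}$.

*Proof.* Take a smallest such $X$. It is connected and has at least two vertices, so it spans an edge $e$. Some automorphic image $X'$ of $X$ contains exactly one end of $e$. Then $X\setminus X'$ and $X'\setminus X$ are nonempty proper subsets of the connected sets $X$ and $X'$, so both have positive boundary. Since
$$\partial(X\setminus X')+\partial(X'\setminus X)\le\partial(X)+\partial(X')\le4,$$
one of them contradicts minimality. ∎

The *stabiliser* of $A\subseteq\Gamma$ is the subgroup $\{g:Ag=A\}$. Call $A$ *periodic* if its stabiliser is nontrivial.

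**Lemma 5.** Let $A,B\subseteq\Gamma$ be periodic, with $A\setminus B=\{a\}$ and $B\setminus A=\{b\}$. Then $B$ is not a right translate of $A$, and both stabilisers have order $2$.

*Proof.* Let $H$ and $K$ be the stabilisers of $A$ and $B$. In each case to be excluded we construct a multigraph that contradicts Lemma 4. Left multiplication makes each of these multigraphs edge-transitive.

Suppose $B=At$. Then $t\notin H$. Take the cosets $gH$ as vertices, and for each $g\in\Gamma$ add an edge joining $gH$ to $gt^{-1}H$. There are no loops, and all degrees are $2|H|\ge4$. The edge indexed by $g$ leaves the set of cosets contained in $A$ exactly when $g\in A\triangle B$. So this set has boundary $2$.

Suppose $|H|,|K|\ge3$. Take the bipartite multigraph on the left cosets of $H$ and those of $K$, with an edge joining $gH$ to $gK$ for each $g\in\Gamma$. Consider the set consisting of the $H$-cosets in $A$ and the $K$-cosets in $B$. Its boundary edges are those indexed by $a$ and $b$.

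Finally, suppose by symmetry that $|H|\ge3$ and $K=\{1,\kappa\}$. We have $a\kappa\notin B$ and $a\kappa\ne a$, so $a\kappa\notin A$. Hence $\kappa\notin H$. Take the cosets $gH$ as vertices, and for each coset $gK$ add an edge joining $gH$ to $g\kappa H$. There are no loops, and all degrees are $|H|$. The set of cosets contained in $A$ has exactly two boundary edges, $aK$ and $bK$. ∎

**Proof of Theorem 1.** We use induction on $n$, for all groups simultaneously. The case $n=2$ is trivial. Let $n\ge3$, put $m=n-2$, and let $U$ be the set of $m+1$ vertices other than $r$. For $u\in U$, let $R_u$ be the set of values of $r$–$u$ paths. Suppose that $|R_u|\le m$ for every $u$.

Fix $z\in U$. By induction there is $s(z)\in U\setminus\{z\}$ such that the $r$–$s(z)$ paths avoiding $z$ take at least $m$ values. Extending these paths to $z$ gives
$$|R_z|=m,\qquad R_{s(z)}\,\gamma(s(z),z)=R_z. \tag{1}$$

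For distinct $v,z\in U$, the $r$–$v$ paths avoiding $z$ take at least $m-1$ values. This is trivial if $m=1$. Otherwise delete $v$ and $z$, apply induction, and extend the resulting paths to $v$. Hence
$$|R_v\,\gamma(v,z)\setminus R_z|\le1. \tag{2}$$

Call $u,v\in U$ equivalent if $R_u$ and $R_v$ are right translates of each other. By (1), each equivalence class $T$ is closed under $s$. It therefore contains a cycle of $s$, and $|T|\ge2$. Applying (1) around this cycle shows that some $R_u$ with $u\in T$ is stabilised by the value of a directed cycle. That value is not the identity. Thus every $R_u$ is periodic.

Fix a class $T$, write $R_u=Rg_u$ for $u\in T$, and let $H_T$ be the stabiliser of $R$. Its order divides $m$. By (2) and Lemma 5, we have $R_v\gamma(v,z)=R_z$ for all distinct $v,z\in T$. So the labels $g_v\gamma(v,z)g_z^{-1}$ lie in $H_T$. This relabelling conjugates cycle values, so it has no zero cycle. Since $|T|<n$, induction gives
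$$2\le|T|\le|H_T|\le m.$$

As $|U|=m+1$, there are at least two classes. For $v,z$ in different classes, equality holds in (2). Lemma 5 now gives $|H_T|=2$ for every class $T$. In particular $m$ is even. But every class has exactly two vertices, so $m+1$ is even too, a contradiction. ∎

## 3. Networks, and the prime case

From now on $\Gamma$ is abelian and written additively, and $G_0$ is a fixed labelled graph. The *neighbours* of a vertex set are the vertices outside it that are adjacent to it. An *end-block* is a block containing at most one cut vertex.

A *network* is a triple $N=(G,x,y)$, where $G$ is a labelled graph with distinct vertices $x,y$, such that:

- $G^+:=G+xy$ is 2-connected;
- $G-x$ is a labelled subgraph of $G_0$.

The edges and labels at the *source* $x$ need not come from $G_0$. Vertices other than $x,y$ are *inner*. Let $\deg N$ be the minimum degree of an inner vertex, and let $R(N)$ be the set of values of $x$–$y$ paths in $G$. This set is nonempty.

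Suppose $G_0$ has minimum degree at least $d\ge2$ and no zero cycle of length at least three. Take an end-block $B$. Let $x$ be its cut vertex, or any vertex if it has none, and let $y$ be a neighbour of $x$ in $B$. Then $N=(B-xy,x,y)$ satisfies
$$\deg N\ge d,\qquad R(N)\subseteq\Gamma\setminus\{-\gamma(y,x)\}. \tag{3}$$

We sometimes declare certain arcs *discarded* and the others *kept*. The *reduced degree* of a vertex is its number of kept outgoing arcs. This is only a counting device: paths may still use discarded arcs.

**Lemma 6.** Let $N$ be a network with $R(N)\subseteq L$. Suppose its inner vertices have reduced degree at least $|L|+t$, where $t\ge2$, and span no zero directed cycle of kept arcs. Then there are networks $N_1,\dots,N_r$ and sets $L_1,\dots,L_r$ such that:

- $R(N_i)\subseteq L_i$ and $\deg N_i\ge|L_i|+t-1$;
- $L_1$ is a translate of $L$, and $L_{i+1}$ is a translate of $L_i$ with at most one element removed;
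- $L_r$ is periodic.

*Proof.* Given a connected graph with at least two vertices and a root, we can choose an end-block $B$ and a vertex $b\in B$ such that $B-b$ avoids the root and has no neighbour outside $B$. There is a path from the root to $b$ meeting $B$ only in $b$. Call $(B,b)$ a *leaf*, and the value of this path its *offset*.

We maintain a block $B$ of a subgraph of $G-y$, a vertex $b\in B$ such that $B-b$ consists of inner vertices, a nonempty set $Y\subseteq V(B-b)$, and lists $L_v$ for $v\in Y$ of a common size $\ell$. They satisfy:

(a) every $b$–$v$ path in $B$ with $v\in Y$ has value in $L_v$;

(b) each $v\in V(B-b)$ has reduced degree in $B$ at least $\ell+t-1$ if $v\in Y$, and at least $\ell+t$ otherwise.

By (a), $\ell\ge1$. By (b), $B$ is not a single edge, so it is 2-connected. Thus for each $v\in Y$, the triple $(B,b,v)$ is a network of degree at least $\ell+t-1$ whose values lie in $L_v$.

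Initially take a leaf $(B,b)$ of $G-y$ rooted at $x$, with offset $\alpha$. Let $Y$ be the set of neighbours of $y$ in $B-b$, which is nonempty because $G^+$ is 2-connected. Put $L_v=L-\gamma(v,y)-\alpha$.

Call a kept arc $(v,u)$ of $B[Y]$ *tight* if $L_v+\gamma(v,u)=L_u$. Suppose no tight arc enters some $u\in Y$. Take a leaf $(B',b')$ of $B-u$ rooted at $b$, with offset $\alpha$. Let $Y_1$ be the set of vertices in $Y\cap V(B'-b')$ that have a kept arc to $u$.

*If $Y_1\ne\emptyset$,* the new set $Y$ is $Y_1$. For $v\in Y_1$, every $b'$–$v$ path in $B'$ has value in
$$\bigl(L_v\cap(L_u-\gamma(v,u))\bigr)-\alpha.$$
This set has at most $\ell-1$ elements. The new list is any $(\ell-1)$-element subset of $L_v-\alpha$ containing it. Vertices of $Y_1$ now have reduced degree at least $\ell+t-2$, and the other vertices of $B'-b'$ have reduced degree at least $\ell+t-1$. So (a) and (b) hold with $\ell-1$.

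*If $Y_1=\emptyset$,* the new set $Y$ consists of the vertices of $B'-b'$ that lie in the old $Y$ or are adjacent to $u$. It is nonempty because $B$ is 2-connected. Give an old member $v$ the list $L_v-\alpha$, and a new member $v$ the list $L_u-\gamma(v,u)-\alpha$. Only new members can have lost a kept arc, so (a) and (b) hold with the same $\ell$.

Since $B$ shrinks, eventually a tight arc enters every vertex of $Y$. There is then a directed cycle of tight arcs. Its value is nonzero and stabilises the lists on it. Tracing one of these lists back through the process gives the required sequence. ∎

Theorem 3(a) follows from (3) and Lemma 6, with $t=2$ and nothing discarded, because $\mathbb Z_p$ has no nonempty proper periodic subset.

For the rest of the paper, **$G_0$ is a weighted graph with no zero cycle, and $\Gamma$ has at most one element of order two.** Write $w$ for the weights, and put
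$$\gamma(u,v)=w(u)+w(uv),\qquad \sigma(uv)=\gamma(u,v)+\gamma(v,u).$$
The value of a cycle $C$ in either direction is its weight, so
$$2w(C)=\sum_{e\in E(C)}\sigma(e). \tag{4}$$

Let $H$ be a subgroup. An *$H$-edge* is an edge $e$ with $\sigma(e)\in H$. A subgraph is *$H$-balanced* if all its edges are $H$-edges and all its cycles have weight in $H$. A choice of discarded arcs in a network is *$H$-good* if every directed cycle of kept arcs on inner vertices, including those of length two, uses an edge that is not an $H$-edge.

If the $H$-edges between inner vertices form a $j$-degenerate graph, there is an $H$-good choice discarding at most $j$ arcs out of each vertex. Indeed, order the vertices so that each has at most $j$ later neighbours in that graph, and discard its forward arcs.

**Lemma 7.**

(a) An $H$-balanced subgraph of $G_0$ can be reweighted by elements of $H$ without changing any cycle weight. In particular, if $H\ne\{0\}$, its minimum degree is at most $2|H|-2$.

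(b) Every network has an $H$-good choice discarding at most $4|H|-2$ arcs out of each vertex.

*Proof.* (a) Work in one component. Choose $\pi$ so that $\gamma'(u,v)=\pi(u)+\gamma(u,v)-\pi(v)$ vanishes on a spanning tree directed away from its root. The reverse tree arcs have labels in $H$. The fundamental cycles then show that all labels $\gamma'$ lie in $H$.

With $\phi=w+2\pi$ on vertices, we have $\gamma'(u,v)-\gamma'(v,u)=\phi(u)-\phi(v)$. After subtracting a constant, $\phi$ therefore takes values in $H$. Use vertex weights $\phi(u)$ and edge weights $\gamma'(u,v)-\phi(u)$. The degree bound follows from Theorem D.

(b) Let $H^*=\{g:2g\in H\}$, so that $|H^*|\le2|H|$. By (4), the graph of $H$-edges is $H^*$-balanced. If $H^*$ is trivial, this graph is a forest. Otherwise it is $(2|H^*|-2)$-degenerate by (a). ∎

**Proof of Theorem 3(b).** For $p=2$ use Theorem D. For odd $p$, in a counterexample the $\{0\}$-edges form a forest, by (4). Discarding at most one arc out of each vertex leaves no zero directed cycle of kept arcs. Now (3) and Lemma 6 with $t=2$ give a nonempty proper periodic subset of $\mathbb Z_p$, which is impossible. ∎

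## 4. Shrinking a periodic list

For composite orders we must continue after Lemma 6 reaches a periodic list. An *$H$-split* of $N$ is a network $N'$ such that
$$R(N')+\{a,a'\}\subseteq R(N)\quad\text{for some }a\not\equiv a'\pmod H.$$
If $R(N)\subseteq L$, then
$$R(N')\subseteq(L-a)\cap(L-a'). \tag{5}$$
When $H$ is the stabiliser of $L$, the right side is $H$-invariant and has at most $|L|-|H|$ elements. This section finds splits that lose little degree.

### 4.1 Descendants

A network $N'=(G',x',y')$ is a *descendant* of $N=(G,x,y)$ with *tail* $Z$ if:

1. $G'-x'$ is a labelled subgraph of $G-x$;
2. $Z$ is a connected vertex set of $G-x$ that contains $y$ and meets $G'-x'$ exactly in $y'$;
3. each arc $(x',v)$ of $G'$ *lifts* to an $x$–$v$ path in $G$ of the same value, whose vertices other than $v$ avoid $Z\cup V(G'-x')$.

Then $R(N')+a\subseteq R(N)$ whenever $a$ is the value of a $y'$–$y$ path in $G[Z]$. A descendant of $N'$ with tail $Z'$ is a descendant of $N$ with tail $Z'\cup Z$, and $Z'\cap Z=\{y'\}$. An $H$-good choice of discarded arcs stays $H$-good in descendants.

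**Lemma 8.**

(a) If a nonempty set $W$ of inner vertices has at most two neighbours, then $N$ has a descendant with inner vertex set $W$, in which the vertices of $W$ keep all their edges. If $W$ is inclusion-minimal and $|W|\ge2$, then $G'^+$ is 3-connected.

(b) Suppose $N$ has at least two inner vertices, and all but at most one have degree at least $d$. Then $N$ has a descendant of degree at least $d-1$.

*Proof.* (a) By 2-connectivity, $W$ has exactly two neighbours. By Menger's theorem we can name them $c_1,c_2$ so that there are disjoint paths $P_1$ from $x$ to $c_1$ and $P_2$ from $c_2$ to $y$, both avoiding $W$. Take $(G[W\cup\{c_1,c_2\}],c_1,c_2)$ with tail $V(P_2)$, and add $\gamma(P_1)$ to the labels leaving $c_1$.

Any separator of $G'^+$ cuts off a proper subset of $W$, because $c_1c_2$ is an edge of $G'^+$. So the separator has at least two vertices, and at least three if $W$ is minimal.

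(b) Let $b$ be the exceptional vertex. If some nonempty set of inner vertices avoiding $b$ has at most two neighbours, apply (a). Otherwise $G^+-b$ is 2-connected, and we take $(G-b,x,y)$. ∎

By (a), when looking for a split of a network of degree at least $3$, we may assume that $G^+$ is 3-connected.

### 4.2 A split costing two

A *pointed network* has a distinguished inner vertex $e$ adjacent to its source, and at least one other inner vertex. These other inner vertices are called *regular*.

**Lemma 9.** Let $N$ be a pointed network with an $H$-good choice of discarded arcs. Suppose its regular vertices have reduced degree at least $d\ge5$. Then it has a pointed descendant whose regular vertices have reduced degree at least $d-2$, and whose tail contains two $y'$–$y$ paths with values incongruent modulo $H$.

*Proof.* If a nonempty set of regular vertices has at most two neighbours, pass to the smaller network given by Lemma 8(a), pointed at any inner neighbour of its source. So assume there is no such set. Since $xe$ is an edge, $G-y$ is then 2-connected.

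We maintain a 2-connected graph $B$ with a distinguished edge $x_Be_B$, and a connected set $Z\subseteq V(G-x)$ containing $y$. The vertices of $B$ other than $x_B,e_B$ are regular vertices of $N$, and we call them the regular vertices of $B$. Let $Y$ be the set of those that have a neighbour in $Z$ in the graph $G$. The invariants are:

(i) $B-x_B$ is a labelled subgraph of $G-x$ disjoint from $Z$, and arcs leaving $x_B$ lift as in the definition of a descendant;

(ii) each regular vertex has reduced degree in $B$ at least $d-1$ if it lies in $Y$, and at least $d$ otherwise;

(iii) every nonempty set of regular vertices with at most two neighbours in $B$ meets $Y$.

They hold initially for $B=G-y$, $x_Be_B=xe$ and $Z=\{y\}$.

Each round starts by making $B$ 3-connected. Take a minimal nonempty set $W$ of regular vertices with at most two neighbours $c_1,c_2$ in $B$. After renaming, there are disjoint paths $P_1$ from $x_B$ to $c_1$ and $P_2$ from $e_B$ to $c_2$, both avoiding $W$. Replace $B$ by $B[W\cup\{c_1,c_2\}]+c_1c_2$, with source $c_1$ and distinguished edge $c_1c_2$. Add $\gamma(P_1)$ to the labels from $c_1$ to $W$, and give $(c_1,c_2)$ the label $\gamma(x_B,e_B)+\gamma(P_2)$. This preserves (i) and (ii). The new $B$ is 3-connected, as in Lemma 8(a), and the new $Y$ is nonempty by (iii).

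Suppose some $u\in Y$ receives no kept arc from $Y$. Move $u$ from $B$ to $Z$. The graph $B-u$ is 2-connected, and (i) and (ii) persist. By 3-connectivity of $B$, any nonempty set of regular vertices with at most two neighbours in $B-u$ is adjacent to $u$. So (iii) holds as well, and we start another round.

Eventually $B[Y]$ contains a directed cycle of kept arcs, and hence an edge $uv$ with $\sigma(uv)\notin H$. Let $s_u,s_v$ be the values of paths from $u,v$ to $y$ whose other vertices lie in $Z$. The congruences
$$\gamma(v,u)+s_u\equiv s_v,\qquad \gamma(u,v)+s_v\equiv s_u\pmod H$$
cannot both hold. By symmetry assume the first fails. Take $(B-u,x_B,v)$, pointed at $e_B$, with tail $Z\cup\{u,v\}$. It has a regular vertex, since $v$ has at least four neighbours in $B$. The degree bound follows from (ii). ∎

### 4.3 A split of bounded cost without discarding

For large $H$, discarding arcs is too expensive. We first treat networks made of $H$-edges, using a non-separating cycle in the spirit of Tutte and of Thomassen and Toft.

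**Lemma 10.** Let $\deg N\ge d\ge20$. Suppose all edges between inner vertices are $H$-edges, and $G_0$ has no $H$-balanced subgraph of minimum degree at least $d-3$. Then $N$ has an $H$-split of degree at least $d-13$.

*Proof.* Assume $G^+$ is 3-connected. Call a cycle on inner vertices *unbalanced* if its weight is not in $H$. The two routes around such a cycle from one vertex to another have incongruent values modulo $H$.

Choose a minimal nonempty set $W$ of inner vertices such that $G^+-W$ is connected and each vertex of $W$ has at most three neighbours outside $W$. The set of all inner vertices is a candidate. Since $G[W]$ has minimum degree at least $d-3$, it contains an unbalanced cycle. Let $C$ be a shortest one.

The cycle $C$ has no chord, and each vertex of $W\setminus V(C)$ has at most three neighbours on $C$. Otherwise the chord or the spokes divide $C$ into shorter cycles whose weights sum to $w(C)$ modulo $H$. It follows that $G^+-C$ is connected, since a component not containing $G^+-W$ would be a smaller candidate for $W$.

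Choose disjoint paths $P_x$ from $x$ to $C$ and $P_y$ from $C$ to $y$, of minimum total length. Let their ends on $C$ be $p$ and $q$, and put $Q=P_x\cup C\cup P_y$. A vertex outside $Q$ has at most three neighbours on each of the two paths. A vertex of $C-\{p,q\}$ has at most four neighbours in $Q$, so it has a neighbour in $W\setminus V(Q)$. Hence $G[W\setminus V(Q)]$ is nonempty and has minimum degree at least $d-12$. Let $B$ be one of its end-blocks.

Since $G^+-C$ is connected, some $B$–$Q$ path ends at a vertex $s\notin C$. By the augmenting form of Menger's theorem, there are three disjoint $B$–$Q$ paths, one ending at $s$. Assume $s\in P_x$; the other case is symmetric.

If two of the three ends lie on $P_x$, or two lie on $P_y$, reroute that path through $B$. Both routes around $C$ remain available. Otherwise one end $t$ lies in $C-q$. In that case go from $x$ to $s$, through $B$ to $t$, either way around $C$ to $q$, and then to $y$.

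In both cases $B$, with the ends of two connecting paths as terminals, is an $H$-split. All but at most one of its vertices have degree at least $d-12$ in $B$. Apply Lemma 8(b). ∎

**Proposition 11.** Let $\deg N\ge d\ge50$, and suppose $G_0$ has no $H$-balanced subgraph of minimum degree at least $d-20$. Then $N$ has an $H$-split of degree at least $d-38$.

*Proof.* Assume $G^+$ is 3-connected. All congruences are modulo $H$.

Suppose first that the $H$-edges between inner vertices contain a subgraph of minimum degree at least $d-15$. Join one of its end-blocks to $x$ and $y$ by disjoint paths. Lemma 8(b) gives a network of degree at least $d-16$, with values in a translate of $R(N)$, to which Lemma 10 applies. This gives a split of degree at least $d-29$.

Otherwise these $H$-edges form a $(d-16)$-degenerate graph. So there is an $H$-good choice with all inner reduced degrees at least $16$.

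A *chain* consists of a path from $x$ to $p_1$, a cycle through $p_1\ne q_1$, a path from $q_1$ to $p_2$, a cycle through $p_2\ne q_2$, and a path from $q_2$ to $y$. The three connecting paths may be trivial, and the five parts are disjoint except as specified. We require the two $p_i$–$q_i$ *sides* of each cycle to have incongruent values.

*Step 1: some chain omits at least five vertices of $G$.* Point $N$ and apply Lemma 9 twice, obtaining $N'$ and $N''=(G'',x'',y'')$. The two tails meet only in $y'$. They contain an incongruent pair of $y''$–$y'$ paths and an incongruent pair of $y'$–$y$ paths.

In each tail choose such a pair $P,P'$ with the longest possible common initial segment. Let $P''$ follow $P'$ until its first return to $P$ after they diverge, and then follow $P$. By the choice of the pair, $\gamma(P'')\equiv\gamma(P')$. So $P$ and $P''$ are incongruent and differ along a single cycle.

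Adding the lift of a shortest $x''$–$y''$ path of $G''$ gives a chain. A regular vertex of $N''$ has at least twelve neighbours in $G''$, and at most three of them lie on that shortest path. The others avoid the chain.

*Step 2: deleting a smallest chain costs little degree.* Let $Q$ be a chain with the fewest vertices. A *shortcut* replaces a subpath of length at least three, in a side or a connecting path, by a path of length two through a vertex outside $Q$. A connecting path has no shortcut, so each outside vertex has at most three neighbours on it.

Fix a side, and let $\beta\not\equiv0$ be the value of the opposite side minus its value. By minimality, any shortening of this side through outside vertices changes its value by $\beta$ modulo $H$. Suppose two outside vertices each have at least seven neighbours on it. Name them so that the fourth neighbour of the first comes no later than the fourth neighbour of the second. Use neighbours one and four of the first vertex, and neighbours four and seven of the second. These two shortcuts can be made separately or together, so $2\beta\equiv\beta$, a contradiction.

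Thus all but at most four outside vertices have at most $3\cdot3+4\cdot6=33$ neighbours in $Q$. Delete $Q$ and these exceptional vertices. By Step 1 the remaining graph is nonempty, and it has minimum degree at least $d-37$. Let $B$ be one of its end-blocks.

*Step 3: rerouting.* Cut $Q$ at $q_1$ into two parts, one with terminals $x,q_1$ and one with terminals $q_1,y$. There are three disjoint $B$–$Q$ paths, and two of them end in the same part. That part becomes 2-connected when its terminals are joined by an edge. It therefore contains disjoint paths from its terminals to these two ends.

We can now cross that part by way of $B$, and still use either side of the cycle in the other part. So $B$, with the corresponding terminals, is an $H$-split. Lemma 8(b) gives one of degree at least $d-38$. ∎

## 5. Proof of Theorem 2

**Lemma 12.** Suppose $R(N)\subseteq L$ and $\deg N\ge|L|+s$, where $s\ge400$. There are triples $(N_i,L_i,d_i)$ for $0\le i\le r$, starting with $(N,L,|L|+s)$, such that:

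(a) $R(N_i)\subseteq L_i$ and $\deg N_i\ge d_i\ge|L_i|+s-300$;

(b) $L_{i+1}$ lies in a translate of $L_i$, and $d_{i+1}\ge d_i-150$;

(c) $L_r$ is a coset of a nontrivial subgroup.

*Proof.* By Lemma 7(b), discarding at most two arcs out of each vertex leaves no zero directed cycle of kept arcs on inner vertices. Apply Lemma 6 with $t=s-2$, and record its sequence with $d_i=|L_i|+s-3$. This reaches a periodic list. We then forget the discarded arcs.

Suppose the current list $L_i$ has stabiliser $H\ne\{0\}$ and is not a coset. Then $|L_i|\ge2|H|$.

If $|H|\ge38$, then $d_i\ge2|H|+100$. By Lemma 7(a), Proposition 11 applies. Take the resulting split, the list from (5), and $d_{i+1}=d_i-38$. The quantity $d_i-|L_i|$ does not decrease.

If $2\le|H|\le37$, point the network and discard arcs once, as in Lemma 7(b). Apply Lemma 9 and (5) repeatedly, until the stabiliser grows or the list becomes a coset. After $j$ applications, the list has at most $|L_i|-2j$ elements and the regular vertices have reduced degree at least $d_i-4|H|+2-2j$. From each of these pointed networks, Lemma 8(b) gives an ordinary network with a translated list. Record it with
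$$d_{i+j}=d_i-4|H|-2j.$$
Each recorded step lowers $d_i$ by at most $150$. Throughout this stage, $d_i-|L_i|$ falls by at most $4|H|$ from its value at the start of the stage.

The successive stabilisers form an increasing chain of subgroups. Those of order between $2$ and $37$ have total order at most $37+18+9+4+2=70$. So the total loss is at most $3+4\cdot70<300$. This proves (a), and shows that the degree hypothesis of Lemma 9 always holds. The lists shrink and remain nonempty, so the process ends at a coset. ∎

**Proof of Theorem 2.** Put $c=2500$ and use induction on $k$. The hypothesis on $\Gamma$ passes to subgroups. By Theorem D we may assume $k>c$. Suppose $G_0$ has minimum degree at least $k+c$ and no zero cycle.

Apply Lemma 12 to the network and list in (3), with $s=c$. The last list is a coset of a nontrivial proper subgroup $H$. By induction and Lemma 7(a), $G_0$ has no $H$-balanced subgraph of minimum degree at least $|H|+c$.

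We now return to an earlier network that has enough degree for an $H$-split. Since $|H|\le k/2$, we have $d_0=k-1+c\ge|H|+c+20$. Let $i$ be the last index with $d_i\ge|H|+c+20$. If $i=r$, then $|L_i|=|H|$. Otherwise Lemma 12(b) gives $d_i<|H|+c+170$, and Lemma 12(a) gives $|L_i|<|H|+470$. In both cases $L_i$ contains a translate of $L_r$. So it consists of one coset of $H$ and fewer than $470$ other elements.

Proposition 11 gives an $H$-split $N'$ of $N_i$ with $\deg N'\ge c-18$. By (5),
$$R(N')\subseteq L':=(L_i-a)\cap(L_i-a'),\qquad a-a'\notin H.$$
The two translates of the coset are disjoint, so $|L'|<940$.

Apply Lemma 12 to $N'$ and $L'$ with $s=1540$. This gives a network $N''$ whose values all lie in one coset of a nontrivial subgroup $K$, where $|K|<940$ and
$$\deg N''\ge|K|+1240\ge2|K|+300.$$
By Lemma 7(a) and Proposition 11, $N''$ has a $K$-split. Hence $R(N'')$ meets two cosets of $K$, a contradiction. ∎
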